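# Universal distributed quantum information processing by driving one atom

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu et al. showed that a laser on one atom can approximately entangle two undriven atoms in fiber-linked cavities, or move a state between them. We extend this to arbitrary gates on any number $N$ of undriven atoms. We first determine, for any lossless network, which gates the single laser can produce exactly. In a chain of identical nodes driven at one end, these are all the unitaries allowed by the polarization symmetry. If that symmetry is broken statically at the driven node, they are all $N$-qubit unitaries. Neither result needs a Zeno limit, a large detuning or a strong laser. We then give a star network in which two square pulses and a light shift on the central atom perform an exchange gate on a chosen pair of neighbors, with error $\varepsilon$ in time $O(N/\varepsilon)$. Driving and measuring that atom suffices for polynomial-time universal computation, including initialization and readout. A bound on the effect of loss is also proved.

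## 1. Introduction

Quantum entangled state distribution (QESD) creates entanglement between separated nodes, and quantum state transfer (QST) moves an unknown state from one node to another. Both have long been studied for atoms in fiber-linked cavities [1–3]. The schemes relevant here can be sorted by where the control is applied.

(a) The participating atoms are driven individually. This covers the standard two-node schemes [1,2], their many-node extensions [4,5], and a controllability theorem for cavity arrays [6].

(b) An auxiliary atom or a scattered photon produces a conditional phase [7–9]. These gates are diagonal, so a computation still needs pulses on the data atoms.

(c) One or two spins steer a permanently interacting spin network. Such systems are often controllable [10,11], and scalable schemes exist for suitable chains [12,13]. They rely on couplings between the data qubits, which keep acting when the control is off.

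(d) Liu, Ye, Yan, Su and Feng [14] drive only the middle atom of a three-cavity network and obtain QESD and QST between the other two. The data atoms are neither driven nor directly coupled. The result is a one-parameter family of two-atom operations, derived under successive large-detuning and Zeno approximations.

We show that the control used in (d) is universal. The results are as follows.

(i) The gates that one laser can produce exactly are the unitaries in an algebra determined by the self-energy of the driven atom (Theorem 1). In the device of [14], QESD and QST can be made exact for all nonzero couplings.

(ii) For a chain of any length, this algebra is as large as symmetry permits, even if all the undriven nodes are identical (Theorem 2).

(iii) In a star with a frequency gradient, explicit pulses give universal computation in polynomial time (Theorem 3).

To our knowledge, universality under this control has not been shown before. Theorem 1 is close in spirit to the classification of probe-induced algebras by Kato, Owari and Maruyama [15]. They control an entire tensor factor, whereas we control one transition, so we give a separate proof. The dark state behind Theorem 3 generalizes the one in [14], and its use follows Zeno gate constructions [16,17].

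Section 2 sets up the model and proves Theorem 1. Sections 3 and 4 treat the chain and the star. Applications, decoherence and feasibility are discussed in Sections 5–7.

## 2. The system and Hamiltonians

### 2.1. The basic model

Atoms $k=0,\dots,N$ sit in separate cavities, each supporting polarizations $j=L,R$. Every atom has ground states $|g_L\rangle,|g_R\rangle$ and an excited state $|e\rangle$. Atom 0, the *hub*, has a further ground state $|f\rangle$. The other atoms form the *register*. A fiber $\ell=(k,k')$ joins two cavities.

We use the rotating-wave and short-fiber model of [3,14], with $\hbar=1$:

$$
\begin{aligned}
H={}&\sum_{k}\Delta_k|e\rangle_k\langle e|+\sum_{k,j}\Big[\omega_k a_{k,j}^\dagger a_{k,j}+\big(g_{k,j}a_{k,j}|e\rangle_k\langle g_j|+{\rm H.c.}\big)\Big]\\
&+\sum_{\ell,j}\Big[\tilde\omega_\ell b_{\ell,j}^\dagger b_{\ell,j}+\big(\nu_\ell b_{\ell,j}^\dagger(a_{k,j}+a_{k',j})+{\rm H.c.}\big)\Big].
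\end{aligned}\tag{1}
$$

The couplings are real and nonzero, with $g_{k,L}=g_{k,R}=g_k$ unless stated otherwise. A laser with complex envelope $\Omega(t)$ adds

$$
H_{\rm dr}=\Omega(t)V+\Omega(t)^*V^\dagger,\qquad V=|e\rangle_0\langle f|.\tag{2}
$$

Loss is neglected until Section 6.

Initially the hub is in $|f\rangle$, the fields are empty, and the register is in an arbitrary ground state. These states form a space $\mathcal R\cong(\mathbb C^2)^{\otimes N}$. The evolution stays in $\mathcal R\oplus\mathcal X$, where $\mathcal X$ has one photon or one excited atom and the hub is not in $|f\rangle$.

The operator $V$ maps $\mathcal R$ isometrically into $\mathcal X$. Since $H$ vanishes on $\mathcal R$, the register is stationary when the laser is off. A pulse *produces* the gate $U$ if its propagator maps $\mathcal R$ to itself and equals $U$ there.

### 2.2. Effective response of the network

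Treat the photon polarization as a spin $p$, with the identifications

$$
|g_L\rangle=|\!\uparrow\rangle,\quad |g_R\rangle=|\!\downarrow\rangle,\quad |L\rangle_p=|\!\downarrow\rangle,\quad |R\rangle_p=-|\!\uparrow\rangle .
$$

Write $|S\rangle_{ab}=(|\!\downarrow\uparrow\rangle-|\!\uparrow\downarrow\rangle)/\sqrt2$ for the singlet, $P_{ab}$ for the swap, and $\Pi_{ab}=(1-P_{ab})/2$ for the singlet projector. Atom $k$ absorbs a photon only from $|S\rangle_{pk}$, with amplitude $\sqrt2g_k$. Eliminating its excited state at frequency $z$ therefore gives its cavity the self-energy

$$
g_k^2(1-P_{pk})/(z-\Delta_k).\tag{3}
$$

Let $\Phi(z)$ be the hub-cavity block of the resolvent of the network without the hub atom. It acts on $p$ and the register. Taking a Schur complement gives

$$
V^\dagger(z-H)^{-1}V=[z-\Delta_0-\Sigma(z)]^{-1},\qquad \Sigma(z)={\rm Tr}_p[J\,\Phi(z)],\tag{4}
$$

where $J=\sum_jg_{0,j}^2|j\rangle_p\langle j|$.

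Let $\mathcal A$ be the complex unital algebra generated by the operators $\Sigma(z)$ for large real $z$. It does not depend on $\Delta_0$. Let $E_\mu$ be the spectral projectors of $H$ on $\mathcal X$. A finite-dimensional unital matrix algebra contains the inverses of its invertible elements. Hence, by (4), $\mathcal A$ is also generated by

$$
A_\mu=V^\dagger E_\mu V,\qquad \sum_\mu A_\mu=1 .
$$

Let $\mathcal S_m$ be the span of the permutations of spins $1,\dots,m$. By Schur–Weyl duality, $\mathcal S_N$ consists of all operators that commute with collective spin rotations. With polarization-independent couplings, $\Sigma(z)$ has this symmetry, so $\mathcal A\subseteq\mathcal S_N$.

### 2.3. Gates produced by one laser

**Theorem 1.** *For every $\Omega_{\max}>0$ there is a time $T$ such that each unitary in $\mathcal A$ is produced exactly by a pulse of duration $T$ with $|\Omega(t)|\le\Omega_{\max}$. No pulse produces a unitary outside $\mathcal A$.*

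*Proof.* The $\mathcal R$-to-$\mathcal R$ block of the Dyson series consists of integrals of products of operators $V^\dagger e^{-iHt}V\in\mathcal A$. This proves the second statement.

For the first, let $\mathfrak l$ be the complex Lie algebra generated by all $x_\mu=E_\mu V$ and their adjoints. If $A\in\mathcal A$ and $\mu'\ne\mu$, then

$$
\big[[x_\mu A,\,x_{\mu'}^\dagger],\,x_{\mu'}\big]=x_\mu AA_{\mu'} .
$$

Thus the linear space $\{A\in\mathcal A:x_\mu A\in\mathfrak l\}$ contains $1$ and is closed under right multiplication by each $A_{\mu'}$ with $\mu'\neq\mu$. It is also closed under right multiplication by $A_\mu=1-\sum_{\mu'\ne\mu}A_{\mu'}$, so it equals $\mathcal A$. Summing over $\mu$ gives $V\mathcal A\subseteq\mathfrak l$.

Let $\mathfrak k$ be the anti-Hermitian part of $\mathfrak l$, and let $\mathcal K$ be its connected group. For each unitary $U\in\mathcal A$, this group contains

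$$
W_U=e^{\frac\pi2(V^\dagger-V)}\,e^{\frac\pi2(VU-U^\dagger V^\dagger)} .
$$

The two factors act on $\psi\in\mathcal R$ as $\psi\mapsto VU\psi\mapsto U\psi$.

Because $\mathfrak l$ is closed under adjoints, it is reductive. Suppose $C$ is central. Then $C^\dagger x_\mu$ and $C^\dagger x_\mu^\dagger$ are nilpotent, hence traceless, and ${\rm Tr}(C^\dagger[X,Y])=0$ for $X,Y\in\mathfrak l$. So $C$ is orthogonal to all of $\mathfrak l$ and must vanish. Therefore $\mathcal K$ is semisimple and compact.

The relation $[H,x_\mu]=\mu x_\mu$ shows that ${\rm ad}(iH)$ is a derivation of $\mathfrak k$, and hence an inner one. We can write $H=H'+Z$, where $iH'\in\mathfrak k$ and $Z$ commutes with $\mathfrak k$. The drift $iH'$ and the two laser quadratures generate $\mathfrak k$, because $q({\rm ad}\,H')V=q(H)V$ for every polynomial $q$.

We now use a theorem of Jurdjevic and Sussmann [18]. Consider a right-invariant system on a compact connected semisimple Lie group, with controls ranging over a cube centered at zero. If the drift and controls generate the Lie algebra, there is a time $T$ at which the set reachable from the identity is the whole group.

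Choose a pulse that reaches $e^{-iH'T}W_U$ with drift $H'$. With the actual drift $H$, it gives $e^{-iHT}W_U$. This equals $U$ on $\mathcal R$, since $H$ vanishes there. ∎

Consider now a star, in which each register cavity is linked directly to the hub cavity. The device of [14] is the star with $N=2$. Arm $k$ contributes to the hub cavity the self-energy

$$
\nu_k^2\Big\{z-\tilde\omega_k-\nu_k^2\big[z-\omega_k-g_k^2(1-P_{pk})/(z-\Delta_k)\big]^{-1}\Big\}^{-1}.
$$

This is a scalar plus $\alpha_k(z)P_{pk}$, where $\alpha_k$ is nonzero for large $z$ and tends to zero. Hence $\Phi=(r-\sum_k\alpha_kP_{pk})^{-1}$, with a scalar $r\sim z$.

We have ${\rm Tr}_pP_{pk}=1$ and ${\rm Tr}_p(P_{pk}P_{pl})=P_{kl}$ for $k\ne l$. For $N=2$, the Neumann series then gives

$$
{\rm Tr}_p\Phi={\rm scalar}+2\alpha_1\alpha_2r^{-3}\,[P_{12}+o(1)].
$$

Thus **$\mathcal A=\mathcal S_2$ in every two-arm star**, whatever its frequencies and nonzero couplings.

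Adding identical arms does not extend this result. The operator $\Sigma(z)$ then commutes with every permutation, so for $N\ge3$ no swap $P_{kl}$ lies in $\mathcal A$. The next two sections remove this obstruction in different ways.

## 3. Universality of a chain

Let the fibers join cavities $k-1$ and $k$ for $k=1,\dots,N$, so that the hub is at one end. Take $\omega_k=\tilde\omega_\ell=0$ and $\nu_\ell=\nu$, and take $\Delta_k=\Delta$ for $k\ge1$. The nonzero couplings $g_k$ are arbitrary and may all be equal.

**Theorem 2.** *(a) In this chain, $\mathcal A=\mathcal S_N$. The laser therefore produces every rotationally invariant unitary exactly.*

*(b) Suppose instead that $g_{0,L}^2\ne g_{0,R}^2$, and that the hub cavity has a static birefringence $\beta(a_{0,L}^\dagger a_{0,R}+{\rm H.c.})$ with $\beta\ne0$. Then $\mathcal A$ is the full matrix algebra, and the laser produces every $N$-qubit unitary exactly.*

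*Proof.* Eliminate the fibers and the excited register states. With

$$
x=\frac{z^2}{\nu^2},\qquad y_k=\frac{g_k^2z}{\nu^2(z-\Delta)}\ \ (k\ge1),\qquad y_0=0,
$$

we obtain $\Phi=(z/\nu^2)\Phi_0$, where

$$
\Phi_k=(d_k-\Phi_{k+1})^{-1},\qquad \Phi_{N+1}=0,\qquad d_k=x-n_k-y_k+y_kP_{pk}.\tag{5}
$$

Here $n_k$ is the number of fibers attached to cavity $k$. All estimates below are for $z\to+\infty$, where $y_k\to g_k^2/\nu^2$. We use repeatedly that $\mathcal A$ is closed under limits.

Fix $m\ge1$. Define $\Phi'_k$ by deleting the terms $y_lP_{pl}$ with $l\ge m$ from (5). The resolvent identity gives $\Phi_k-\Phi_k'=\Phi_k(\Phi_{k+1}-\Phi'_{k+1})\Phi'_k$ for $k<m$. At $k=m$ there is an extra term $-y_mP_{pm}$ inside the parentheses. Since $\Phi_{m+1}-\Phi'_{m+1}=O(x^{-2})$,

$$
\Phi_0-\Phi_0'=\Phi_0\cdots\Phi_m\big[-y_mP_{pm}+O(x^{-2})\big]\Phi_m'\cdots\Phi_0'.\tag{6}
$$

(a) We prove $\mathcal S_m\subseteq\mathcal A$ by induction, starting from $\mathcal S_1=\mathbb C$. Suppose $\mathcal S_{m-1}\subseteq\mathcal A$. Since ${\rm Tr}_p\Phi_0'\in\mathcal S_{m-1}$, the operator

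$$
D_m={\rm Tr}_p(\Phi_0-\Phi_0')
$$

belongs to $\mathcal A$. Insert into (6) the expansion

$$
\Phi_k=x^{-1}\big[1-x^{-1}({\rm scalar}+y_kP_{pk})+O(x^{-2})\big]
$$

and its primed analogue. This gives

$$
-x^{2m+2}y_m^{-1}D_m={\rm scalar}-\frac2x\sum_{k=1}^{m-1}y_kP_{km}+O(x^{-2}).
$$

Subtracting the scalar, multiplying by $x$ and taking the limit, we find

$$
Y_m=\sum_{k=1}^{m-1}g_k^2P_{km}\in\mathcal A.\tag{7}
$$

For $m=2$ this yields $P_{12}$.

For $m\ge3$, define the odd part $X^-=(X-P_{12}XP_{12})/2$. It lies in $\mathcal A$ whenever $X$ does. If $g_1^2\ne g_2^2$, then $Y_m^-$ is a nonzero multiple of $P_{1m}-P_{2m}$. If $g_1^2=g_2^2$, the two atoms are distinguished at a higher order by the sequence in which the photon meets them. Appendix A proves that in this case

$$
D_m^-=-y_1^3y_m\,x^{-2m-5}\big[P_{1m}-P_{2m}+O(x^{-1})\big].\tag{8}
$$

In both cases $P_{1m}-P_{2m}\in\mathcal A$. Conjugating by permutations of the first $m-1$ spins gives $P_{km}-P_{1m}\in\mathcal A$ for every $k<m$. Subtracting these from (7) leaves $(\sum_{k<m}g_k^2)P_{1m}$. Hence $P_{1m}\in\mathcal A$, which completes the induction.

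(b) Now $J=J_0+J_3\sigma_p^z$ with $J_0>0$ and $J_3\ne0$, and $d_0$ gains the term $\beta z\sigma_p^x/\nu^2$. Equation (6) still holds. Both $\Phi_0$ and $\Phi_0'$ equal $x^{-1}[1-\beta\sigma^x_p/z+O(z^{-2})]$.

Suppose that $\mathcal A$ contains all operators on the first $m-1$ spins, which is trivial for $m=1$. It then contains ${\rm Tr}_p(J\Phi_0')$, and therefore also

$$
-x^{2m+2}y_m^{-1}\,{\rm Tr}_p\big[J(\Phi_0-\Phi_0')\big]=J_0+J_3\sigma_m^z-\frac{2\beta J_0}{z}\sigma_m^x+O(z^{-2}).
$$

Successive limits give $\sigma_m^z\in\mathcal A$ and $\sigma_m^x\in\mathcal A$. Thus $\mathcal A$ contains all operators on the first $m$ spins. The statements about gates follow from Theorem 1. ∎

Part (a) includes unitaries that no circuit of exchange gates on the register can produce [19]. Marvian, Liu and Hulse obtain those unitaries with two ancillas and individually switched exchange couplings [20]. Here the hub and the photon serve as ancillas, and every coupling is fixed.

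## 4. Simplification in a subspace

Theorems 1 and 2 do not bound the pulse duration. To obtain efficient gates, consider the *graded star*, with $N\ge2$ and

$$
\nu_\ell=\nu>0,\qquad \Delta_k=\omega_k=\tilde\omega_k=4k\nu,\qquad g_k=\sqrt{3/2}\,\nu\qquad(k\ge1),
$$

$$
g_0=\nu/4,\qquad \omega_0=6N\nu .\tag{9}
$$

In this section we also allow a light shift of the hub, so that $\Delta_0$ can be changed between gates. Nothing is tuned at the other nodes.

### 4.1. Zeno subspace

First disconnect the hub cavity. If the photon in arm $m$ forms a triplet with atom $m$, the atom is decoupled and the eigenfrequencies are $4m\nu\pm\nu$.

If they form a singlet, the fiber, cavity and excited atom make a three-site chain with couplings $\nu$ and $\sqrt3\nu$. Its eigenfrequencies are $4m\nu$ and $4m\nu\pm2\nu$. The two outer modes have fiber amplitude $1/\sqrt8$.

Choose neighboring arms $k$ and $l=k+1$, and set

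$$
\Delta_0=\lambda=(4k+2)\nu .
$$

Exactly three modes have frequency $\lambda$: the excited hub, the upper singlet mode of arm $k$, and the lower singlet mode of arm $l$. Call them $|0\rangle,|k\rangle,|l\rangle$. Every other arm mode is at least $\nu$ away from $\lambda$.

**Lemma 1.** *With the hub cavity connected, the kernel of $H-\lambda$ on $\mathcal X$ consists of the vectors $|D\rangle\otimes|\chi\rangle$, where*

$$
|D\rangle=\frac1{\sqrt3}\big(|0\rangle|S\rangle_{kl}+|k\rangle|S\rangle_{l0}+|l\rangle|S\rangle_{0k}\big)\tag{10}
$$

*and $|\chi\rangle$ is any state of the other $N-2$ register spins. Every nonzero eigenvalue has modulus at least $\Lambda=\nu/(128N)$.*

*Proof.* Split $\mathcal X=\mathcal E\oplus\mathcal C\oplus\mathcal O$ into the three resonant modes, the hub cavity, and the remaining arm modes. Each part includes its spin degrees of freedom. The only couplings between the parts are $B:\mathcal E\to\mathcal C$, $B':\mathcal O\to\mathcal C$, and their adjoints.

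For each $m\in\{0,k,l\}$, the map $B$ replaces $|m\rangle$ by $(\nu/\sqrt8)|S\rangle_{pm}$. Consequently

$$
BB^\dagger=\frac{\nu^2}{8}\sum_{m=0,k,l}\Pi_{pm}=\frac{\nu^2}{8}\Big[\frac34-\mathbf S_p\cdot(\mathbf S_0+\mathbf S_k+\mathbf S_l)\Big].
$$

By addition of angular momenta, the bracket has eigenvalues $0,\frac12,\frac32,2$, with multiplicities $5,6,2,3$. For each $|\chi\rangle$, the map $B$ thus has rank 11 on a space of dimension 12. Its kernel is (10), because

$$
|S\rangle_{p0}|S\rangle_{kl}+|S\rangle_{pk}|S\rangle_{l0}+|S\rangle_{pl}|S\rangle_{0k}=0 .
$$

The smallest nonzero eigenvalue of $B^\dagger B$ is $\nu^2/16$.

Let $(u,c,o)$ be an eigenvector of $H-\lambda$ with eigenvalue $\eta$, where $|\eta|\le\nu/4$. Write $H_{\mathcal O}$ for the $\mathcal O$ block of $H-\lambda$. Eliminating $o=(\eta-H_{\mathcal O})^{-1}B'^\dagger c$ gives

$$
Mc=-Bu,\qquad \eta u=B^\dagger c,\qquad M=\omega_0-\lambda-\eta+B'(\eta-H_{\mathcal O})^{-1}B'^\dagger .
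$$

Since $\|B'\|^2\le N\nu^2$, the last term of $M$ has norm at most $4N\nu/3$. Also $(2N+2)\nu\le\omega_0-\lambda\le(6N-6)\nu$. Hence $0<M<8N\nu$.

It follows that $u\ne0$ and $B^\dagger M^{-1}Bu=-\eta u$. The operator $B^\dagger M^{-1}B$ has the same kernel as $B$ and is bounded below by $B^\dagger B/(8N\nu)$. So either $\eta=0$, $Bu=0$ and $c=o=0$, or else $|\eta|\ge\nu/(128N)$. ∎

The state (10) leaves the hub cavity empty. It is therefore exactly independent of the spins in all the other arms, although those arms remain connected.

### 4.2. Effective model

Tune the laser to $\lambda$ and work in its rotating frame. Let $Q$ project onto $\mathcal R$ together with the kernel in Lemma 1. Then

$$
QH_{\rm dr}Q=\frac{\Omega}{\sqrt3}|D\rangle\langle f,S_{kl}|+{\rm H.c.},\tag{11}
$$

with the identity acting on the remaining spins. The singlet of the chosen pair undergoes Rabi oscillations, while its triplet is uncoupled.

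**Theorem 3.** *Apply two consecutive square pulses of duration $T/2$ each, with $|\Omega|=\sqrt3\pi/T$ and phases $0$ and $\pi-\theta$. For every unit vector $\psi\in\mathcal R$, the full propagator $\mathcal U$ satisfies*

$$
\big\|\mathcal U\psi-e^{i\theta\Pi_{k,k+1}}\psi\big\|\le\frac{81}{\Lambda T}=O\Big(\frac N{\nu T}\Big).\tag{12}
$$

*If the hub projector $|f\rangle_0\langle f|$ is measured between the pulses, the sequence performs a nondestructive singlet/triplet measurement of the pair to the same accuracy.*

*Proof.* Under (11), each pulse is a $\pi$ pulse. The singlet evolves as

$$
|f,S_{kl}\rangle\mapsto-i|D\rangle\mapsto e^{i\theta}|f,S_{kl}\rangle,
$$

and the triplet is unchanged.

By Lemma 1 and Appendix B, the true evolution during one pulse differs from this by at most $(2+\sqrt3\pi)|\Omega|/\Lambda$ on the range of $Q$. Adding the two errors gives (12), since $2\sqrt3\pi(2+\sqrt3\pi)<81$.

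After the first ideal pulse, the hub is in $|f\rangle$ precisely on the triplet component. Represent the measurement by an isometry that records its outcome in a pointer. This isometry preserves the range of $Q$, so the same two error estimates apply. ∎

The light shift can in principle be synthesized by the same laser. Two fast $\pi$ pulses with phases $0$ and $\pi-\varphi$ give $\exp[-i\varphi(VV^\dagger-V^\dagger V)]$. Frequent repetition gives a level shift in the Lie–Trotter limit, and the accompanying shift of $|f\rangle$ is absorbed into the laser frequency.

Lemma 1 also has an exact consequence. For $\Delta_0=\lambda$, the residue of (4) at $z=\lambda$ is $\Pi_{k,k+1}/3$. Since $\mathcal A$ is independent of $\Delta_0$, it contains every neighboring swap. Thus the graded star has $\mathcal A=\mathcal S_N$, and Theorem 1 applies without any light shift.

The same holds for almost every star. The moments $V^\dagger H^nV$ are polynomials in the device parameters. Finitely many of their products span $\mathcal S_N$ at the values (9), so a certain polynomial determinant is not identically zero. It is therefore nonzero outside a set of measure zero.

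## 5. Application

### 5.1. QESD

For any two register atoms,

$$
e^{i\pi\Pi_{kl}/2}|g_Rg_L\rangle_{kl}=\frac{e^{i\pi/4}}{\sqrt2}\big(|g_Rg_L\rangle_{kl}-i|g_Lg_R\rangle_{kl}\big).
$$

This is the target state of [14], up to a global phase. It is obtained exactly in every two-arm star, and between any two register nodes of the chain. One shaped pulse can also create Bell pairs on any set of disjoint pairs. In the chain of Theorem 2(b), any $N$-atom pure state can be prepared from any known pure state.

### 5.2. QST

The gate $e^{i\pi\Pi_{kl}}=P_{kl}$ exchanges two unknown states, including their entanglement with other systems. The receiving atom needs neither preparation nor a final phase correction. In the chain, every permutation of the $N$ states is exactly achievable. In the graded star, a permutation takes at most $N(N-1)/2$ gates of Theorem 3.

### 5.3. Distributed computation

Encode each logical qubit in the total-spin-zero space of four atoms. Logical zero is a product of two singlets, and a singlet/triplet measurement of the first pair reads out the qubit. A universal set of logical gates is realized by fixed finite sequences of neighboring exchange gates [21–23]. Theorem 3 supplies both these gates and the readout.

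It also supplies the initial state, by a use of singlet measurements similar to [24]. For $n$ logical qubits, take $N=32n$ unpolarized register atoms and measure $16n$ disjoint neighboring pairs. Each pair is independently a singlet with probability $1/4$. By the Chernoff bound, at least $2n$ singlets are found except with probability $e^{-n/2}$. They can be gathered with $O(n^2)$ swaps.

A circuit of $L$ neighboring logical gates thus takes $K=O(n^2+L)$ elementary steps. Errors add at most linearly, so accuracy $\varepsilon/K$ per step suffices. The total pulse time is

$$
T_{\rm tot}=O\Big(\frac{n(n^2+L)^2}{\nu\varepsilon}\Big),\tag{13}
$$

with overall error at most $\varepsilon+e^{-n/2}$. The device parameters (9) depend on neither the circuit nor $\varepsilon$. No register atom is ever driven, tuned, initialized or measured directly.

## 6. Robustness against decoherence

Add Lindblad operators $L_a$ for photon leakage and spontaneous emission, including decay of the hub to $|f\rangle$. Let $\Gamma$ be the largest total decay rate of any mode or excited level. At most one excitation is present, so $\sum_aL_a^\dagger L_a\le\Gamma$ on the accessible space.

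The dissipator therefore has trace norm at most $2\Gamma$ on any state. By Duhamel's formula, the trace distance from the lossless evolution is at most $\Gamma T$. For any pure input, a gate of Theorem 3 then has fidelity $F$ satisfying

$$
1-F\le\Big(\frac{81}{\Lambda T}\Big)^2+\Gamma T .
$$

Minimizing over $T$ gives

$$
1-F\le1.9\Big(\frac{81\,\Gamma}{\Lambda}\Big)^{2/3}=O\big[(N\Gamma/\nu)^{2/3}\big].\tag{14}
$$

For the exact pulses of Theorem 1, the corresponding bound is $1-F\le\Gamma T$. A static fabrication error $\delta H$ adds at most $\|\delta H\|T$ to the error in (12).

## 7. Experimental feasibility

The atomic level scheme is the one proposed for $^{87}$Rb in [14]. The model assumes degenerate ground states and polarization-preserving fibers. For the graded star, the single-mode description must hold over a bandwidth of order $N\nu$. Section 5.3 also assumes a hub measurement that distinguishes $|f\rangle$ from the other levels without disturbing them.

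There are two practical limitations. First, Theorems 1 and 2 are existence results: they give neither a polynomial duration nor an efficient method of finding the pulses. Efficiency is proved only for the graded star.

Second, the dark state (10) contains real photons in the two selected arms, and the constant in (14) is large. That bound is informative only for $\nu/\Gamma\gtrsim3\times10^4N$, whereas the parameters in [14] give $\nu/\Gamma\approx10^2$. It establishes polynomial scaling, but does not show a higher fidelity in present optical cavities.

## 8. Conclusion

Driving a single atom is sufficient for universal processing in a cavity–fiber network. The two-atom QESD and QST of [14] can be performed exactly at all nonzero couplings. A chain of identical nodes admits every rotationally invariant gate, and every gate once the symmetry is broken at the hub. In a graded star, operations on the hub alone carry out an entire quantum computation with polynomial overhead. Whether the uniform chain also admits polynomial-time pulses is left open.

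## References

[1] J. I. Cirac, P. Zoller, H. J. Kimble and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[2] T. Pellizzari, Phys. Rev. Lett. **79**, 5242 (1997).

[3] A. Serafini, S. Mancini and S. Bose, Phys. Rev. Lett. **96**, 010503 (2006).

[4] S.-B. Zheng, C.-P. Yang and F. Nori, arXiv:1403.4003.

[5] S. Kumar and D. Kumar, arXiv:1202.0408.

[6] M. Heinze and M. Keyl, arXiv:1811.10529.

[7] J. Borregaard, P. Kómár, E. M. Kessler, A. S. Sørensen and M. D. Lukin, Phys. Rev. Lett. **114**, 110502 (2015).

[8] W. Qin, X. Wang, A. Miranowicz, Z. Zhong and F. Nori, Phys. Rev. A **96**, 012315 (2017).

[9] I. Cohen and K. Mølmer, arXiv:1802.08124.

[10] S. Lloyd, A. J. Landahl and J.-J. E. Slotine, Phys. Rev. A **69**, 012305 (2004).

[11] D. Burgarth, S. Bose, C. Bruder and V. Giovannetti, arXiv:0805.3975.

[12] D. Burgarth, K. Maruyama, M. Murphy, S. Montangero, T. Calarco, F. Nori and M. B. Plenio, arXiv:0905.3373.

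[13] A. Kay and P. J. Pemberton-Ross, Phys. Rev. A **81**, 010301 (2010).

[14] J.-X. Liu, J.-Y. Ye, L.-L. Yan, S.-L. Su and M. Feng, *Distributed quantum information processing via single atom driving*, arXiv:1905.09518.

[15] G. Kato, M. Owari and K. Maruyama, arXiv:1803.11128.

[16] A. Beige, D. Braun, B. Tregenna and P. L. Knight, Phys. Rev. Lett. **85**, 1762 (2000).

[17] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[18] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972), Section 7. See also V. Ayala, J. Ayala-Hoffmann and I. de Azevedo Tribuzy, Kybernetika **45**, 405 (2009).

[19] I. Marvian, arXiv:2003.05524.

[20] I. Marvian, H. Liu and A. Hulse, arXiv:2202.01963.

[21] D. Bacon, J. Kempe, D. A. Lidar and K. B. Whaley, Phys. Rev. Lett. **85**, 1758 (2000).

[22] D. P. DiVincenzo, D. Bacon, J. Kempe, G. Burkard and K. B. Whaley, Nature **408**, 339 (2000).

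[23] B. H. Fong and S. M. Wandzura, Quantum Inf. Comput. **11**, 1003 (2011).

[24] T. Rudolph and S. S. Virmani, New J. Phys. **7**, 228 (2005).

[25] D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022).

## Appendix A. Proof of Eq. (8)

Here $m\ge3$ and $y_1=y_2=y$. Call an operator *even* if it commutes with $P_{12}$. The partial trace over $p$ preserves this property. Abbreviate $P_1=P_{p1}$ and $P_2=P_{p2}$.

The resolvent identity gives

$$
\Phi_0-\Phi_0'=(\Phi_0\Phi_1\Phi_2)\,Y\,(\Phi_2'\Phi_1'\Phi_0'),
$$

$$
Y=\Phi_3-\Phi_3'=-y_mx^{-2(m-2)}\big[P_{pm}+O(x^{-1})\big].\tag{A1}
$$

The operator $Y$ acts trivially on spins 1 and 2. Since $d_0=x-1$ is a scalar, (5) implies

$$
(\Phi_0\Phi_1\Phi_2)^{-1}=d_0\big[(d_2-\Phi_3)(d_1-1/d_0)-1\big].
$$

Define

$$
\zeta=x-2-y-1/d_0,\qquad q=y/\zeta,\qquad w=(\Phi_3-1/d_0)/\zeta .
$$

Then $q=O(x^{-1})$, while $w$ is even and $O(x^{-3})$. In this notation,

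$$
(\Phi_0\Phi_1\Phi_2)^{-1}=d_0\zeta^2\big[(1+qP_2-w)(1+qP_1)-\zeta^{-2}\big].
$$

Put $R=(1+qP_1)^{-1}(1+qP_2)^{-1}=(1-qP_1)(1-qP_2)/(1-q^2)^2$. Inverting gives

$$
d_0\zeta^2\,\Phi_0\Phi_1\Phi_2=R+\zeta^{-2}\big[1-2q(P_1+P_2)\big]+w+O(x^{-4}).
$$

The same expansion holds for $\Phi_2'\Phi_1'\Phi_0'$, with $R^\dagger$ in place of $R$ and $\Phi_3'$ in place of $\Phi_3$.

The two explicit corrections to $R$ are even and $O(x^{-2})$. Moreover, $R$ and $R^\dagger$ equal the even operator $1-q(P_1+P_2)$ up to $O(x^{-2})$. Therefore

$$
(d_0\zeta^2)^2(\Phi_0-\Phi_0')=RYR^\dagger+{\rm even}+O(x^{-4}\|Y\|).\tag{A2}
$$

For an operator $X$ acting trivially on spin $i$, let $X_{[i]}=P_iXP_i$. This is $X$ with the role of $p$ transferred to spin $i$. We have ${\rm Tr}_p(P_iX)={\rm Tr}_p(XP_i)=X_{[i]}$ and ${\rm Tr}_p(P_iXP_i)=2X_{[i]}$. Thus

$$
{\rm Tr}_p\big[(1-qP_i)X(1-qP_i)\big]={\rm Tr}_pX+cX_{[i]},\qquad c=2q(q-1).
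$$

Applying this identity twice gives

$$
\begin{aligned}
(1-q^2)^4\,{\rm Tr}_p(RYR^\dagger)&={\rm Tr}_pY+cY_{[2]}+c(1-qP_{12})Y_{[1]}(1-qP_{12})\\
&={\rm Tr}_pY+c(1-qP_{12})(Y_{[1]}+Y_{[2]})+cq^2Y_{[2]} .
\end{aligned}
$$

Only the last term fails to be even. Its odd part is $q^3(1-q)(Y_{[1]}-Y_{[2]})$. Combining this with (A1), (A2), $q=(y/x)[1+O(x^{-1})]$ and $d_0\zeta^2=x^3[1+O(x^{-1})]$ proves (8).

## Appendix B. The Zeno estimate

The following is a standard type of bound; see [25]. Let $H_0$ be Hermitian, with kernel projector $Q$ and all nonzero eigenvalues of modulus at least $\Lambda$. Let $W$ be Hermitian with $\|W\|\le v$. Then

$$
\big\|\big(e^{-i(H_0+W)t}-e^{-iQWQt}\big)Q\big\|\le\frac{v}{\Lambda}(2+2vt).\tag{B1}
$$

To prove it, set $X=H_0^+WQ$, where $H_0^+$ is the pseudoinverse. Then $\|X\|\le v/\Lambda$ and $H_0X=(1-Q)WQ$, so

$$
(H_0+W)(Q-X)-(Q-X)QWQ=XQWQ-WX .
$$

The right side has norm at most $2v^2/\Lambda$. Duhamel's formula yields

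$$
\big\|e^{-i(H_0+W)t}(Q-X)-(Q-X)e^{-iQWQt}\big\|\le2v^2t/\Lambda .
$$

Removing the two occurrences of $X$ costs at most $2v/\Lambda$, which proves (B1).

In Theorem 3, $H_0$ is zero on $\mathcal R$ and equals $H-\lambda$ on $\mathcal X$. There $W=H_{\rm dr}$, $v=|\Omega|$ and $vt=\sqrt3\pi/2$.
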